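# Minimal qubit representations of Hamiltonians beyond Clifford transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauli conserved charges split a Hamiltonian into subproblems on $q=\frac12\operatorname{rank}(M)$ qubits, where $M$ records which terms anticommute, and no Clifford circuit does better. We lift the restriction to Clifford circuits. First, for every Pauli Hamiltonian, we prove that the characteristic polynomial of each sector is a power of a single irreducible polynomial in the energy and the couplings. This replaces $q$ by an invariant $\kappa\le q$ that is optimal among all changes of basis rational in the couplings. Second, we allow any number of adaptive diagonalizations and give a polynomial-time algorithm that plans a reduction to $k_*\le q$ qubits. For every Hamiltonian made of two commuting families of terms, with independent couplings, we prove that $k_*$ is the exact minimum, unless the spectrum is expressible by radicals. We also find the exact minimum for $\mathbb Z_2$ gauge theory and the Ising, Hubbard and Kitaev models.

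## I. Introduction

The cost of simulating a quantum system is set largely by its number of qubits. Pauli symmetries lower this number by tapering [2]. Gunderman, Jena and Dellantonio [1], extending Ref. [3], showed that tapering reaches $\frac12\operatorname{rank}(M)$ qubits per sector and that this is optimal among Clifford transformations.

Several methods go further on particular inputs. Clifford symmetries exploit equalities between couplings [4]. Free-fermion solutions exist when the graph of anticommuting terms is a line graph [5], and more generally when it is claw-free with a simplicial clique [6,7]. Twins and line-graph modules of that graph can be collapsed [8], and further cases arise at special couplings [9]. These are all sufficient conditions. To our knowledge, there has been no way to certify that a reduced model cannot be reduced again by a method not yet found.

In this work we prove such optimality statements. The first holds for every Pauli Hamiltonian. The second is a complete and efficiently computable answer for sums of two commuting families, which include every Hamiltonian built from $X$-strings and $Z$-strings.

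## II. Main Results

We consider
$$
\mathcal H(w)=\sum_{i=1}^N w_iP_i , \tag{1}
$$
with Hermitian Pauli operators $P_i$ and real couplings $w_i$. Let $M_{ij}=1$ if $P_i$ and $P_j$ anticommute, and $M_{ij}=0$ otherwise. This is the adjacency matrix of the *frustration graph* $G$. Set $q=\frac12\operatorname{rank}(M)$, with the rank taken over $\mathbb F_2$. The procedure of Ref. [1] returns sector Hamiltonians
$$
\mathcal H_z(w)=\sum_{i=1}^N w_iS_i \tag{2}
$$
on $q$ qubits. The signs fixed by the charges $z$ are absorbed into the Pauli operators $S_i$.

Our first result is that every sector obeys
$$
\det(E-\mathcal H_z)=f_z(E,w)^{2^{q-\kappa}}, \tag{3}
$$
where $f_z$ is irreducible of degree $2^\kappa$ in $E$. Thus $q-\kappa$ further qubits are redundant for all couplings. For almost all couplings, no others are.

For example, $N\geq2$ mutually anticommuting terms have $q=\lfloor N/2\rfloor$, while $f_z=E^2-\sum_iw_i^2$ and $\kappa=1$. Fendley's chain has $q\ge N/2-1$ and $\kappa\le\lfloor (N+2)/3\rfloor$ [6]. Equation (3) shows that the uniform degeneracy of these examples is the only generic possibility.

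One can go below $\kappa$ by feeding the output of one small problem into another, as free-fermion solutions do. To cover all such methods, we define a **$k$-qubit scheme**. This is a terminating procedure that starts from the couplings and a countable set of constants. It may:

1. perform arithmetic and extract radicals;
2. compare numbers and branch;
3. obtain all eigenvalues of any matrix of size at most $2^k$ whose entries it has computed.

The number of steps is unrestricted. Let $\mu$ be the smallest $k$ for which a scheme returns the spectrum of $\mathcal H_z$ for every $w$. The companion matrix of $f_z$ shows that $\mu\le\kappa\le q$. Tapering and the solutions of Refs. [5–8] are schemes.

Our second result determines $\mu$ whenever $G$ is bipartite, and for a further class of graphs. The upper bounds hold for all couplings. The lower bounds hold even if the scheme only has to return one level, such as the ground energy, on a set of couplings of positive measure.

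## III. Algorithm

A *module* of $G$ is a set $Y$ of vertices such that each outside vertex is adjacent to all of $Y$ or to none of it. It is *proper* if $2\le|Y|<N$. A graph with at least four vertices and no proper module is *prime*. The algorithm has three subroutines, each applied after tapering.

**Module removal.** Given a proper module $Y$, first solve a Hamiltonian with graph $G[Y]$. Then replace $Y$ by a single term whose coupling runs over the eigenvalues found. Repeating this leaves fewer than $N$ *pieces*. Each is an induced subgraph of $G$, and is prime or has at most two vertices.

**Chiral removal.** Let $\delta=1$ if the all-ones vector $\mathbf 1$ lies in the image of the commutation matrix of a piece, and $\delta=0$ otherwise. If $\delta=1$, a Pauli operator anticommutes with every term. It is a conserved charge of the squared Hamiltonian, which saves one qubit.

**Fermionic removal.** If a piece is the line graph of a graph on $\nu$ vertices, its spectrum follows from an $m\times m$ matrix [5]. Here $m=\nu$ in general, and $m$ is the size of the smaller side if that graph is bipartite.

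The cost of a prime piece is $q-\delta$, evaluated on that piece, or $\lceil\log_2m\rceil$ if this applies and is smaller. Other pieces cost zero. Let $k_*$ be the largest cost.

**Theorem 1.** *For every $\mathcal H$ there is an integer $\kappa\le q$, depending only on $M$, such that Eq. (3) holds in every sector with $f_z$ irreducible in $\mathbb C[E,w]$. Consequently:*

*(i) For every real $w$, $\mathcal H_z$ is unitarily equivalent to $h\otimes I$ with $h$ on $\kappa$ qubits. For almost every $w$, $h$ is nondegenerate.*

*(ii) A change of basis rational in $w$ splits $\mathcal H_z$ into identical blocks of size $2^\kappa$. No such change of basis produces a smaller block.*

**Theorem 2.** *The pieces and $k_*$ are computable in polynomial time, and $\mu\le k_*\le q$. If $k_*\le2$, then $\mu=0$, that is, radicals suffice. If $k_*\ge3$ is attained by a bipartite piece, and in particular if $G$ is bipartite, then $\mu=k_*$.*

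For non-bipartite graphs we give a certificate. Call a set $D$ of commuting terms *complete* if its operators $S_i$ have one-dimensional joint eigenspaces. For $j\notin D$, let $s_j=(M_{ij})_{i\in D}$, and let $D_j$ be the support of $s_j$. Put $\epsilon=1$ if the spectrum of $\mathcal H_z$ is symmetric about zero for all $w$, and $\epsilon=0$ otherwise.

**Theorem 3.** *Let $G$ be prime and $D$ complete. Suppose that*

*(a) some term anticommutes with at least three, but not all, members of $D$;*

*(b) the vectors $s_j$ with $|D_j|\ge2$ span the same space as all the $s_j$.*

*Then $\mu=q-\epsilon$. In particular, $k_*\le\mu+1$.*

The proofs are in App. A. Theorem 1 follows by comparing the limits in which one coupling dominates. For Theorems 2 and 3, we show that the Galois group of $f_z$ permutes the levels by reversible classical gates. A term that anticommutes with three commuting terms supplies a Toffoli-like gate. This forces the group to contain a full alternating group, which smaller matrices cannot produce.

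## IV. Results

The table gives exact values, derived in App. B. Every Pauli term has its own coupling, $n$ is the number of spins, and $\mu=k_*$ in each row.

| Model | Tapering, $q$ | Minimum, $\mu$ |
|---|---|---|
| $\mathbb Z_2$ gauge theory, $\ell\times\ell$ torus, odd $\ell\ge3$ | $\ell^2-1$ | $\ell^2-1$ |
| Same, even $\ell\ge4$ | $\ell^2-1$ | $\ell^2-2$ |
| Transverse-field Ising, connected graph, not a path or cycle, $n\ge5$ | $n-1$ | $n-1-\delta$ |
| Hubbard, $n\ge6$ | $n-2$ | $n-2$ |
| Kitaev, no field, $n\ge10$ | $n/2-1$ | $\lceil\log_2(n/2)\rceil$ |
| Kitaev in a $z$ field, $t$ zigzag chains | $n-t$ | $n-t$ |
| Nested gauge model | $\ge3\ell^2(\ell^2-2)$ | $\ell^2-1-\delta$ |

Kitaev's solution [16] is therefore optimal in qubit number. Once a field is added, no scheme saves a single qubit beyond the Pauli charges.

The last model has no twins and no line-graph modules, so the collapse of Ref. [8] leaves it unchanged. Module removal reduces it to $O(\sqrt q)$ qubits, and this is optimal.

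## V. Conclusions

We have replaced optimality among Clifford circuits by two stronger statements. The number $\kappa$ is optimal among rational changes of basis for all Pauli Hamiltonians. The number $k_*$ is optimal among all schemes for bipartite frustration graphs. For the latter we obtain a dichotomy: a prime bipartite graph is either a path or cycle, and hence free-fermionic, or it admits no reduction beyond one chiral qubit (apart from cases small enough for radicals).

These results have limits. The lower bounds concern exact computation with independent couplings. They do not exclude approximations, or symmetries that require equal couplings, such as translations or particle number. As in Ref. [1], the number of subproblems can be exponential. We do not know how to compute $\kappa$ efficiently in general. Finally, $k_*$ is not optimal for every non-bipartite graph, since Fendley's chain has $\mu=O(\log N)$.

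## Additional information

The subroutines build on known ideas. Ruh and Elman [8] used modular decomposition for twins and line-graph modules, and we apply it to arbitrary modules. The fermionic step is that of Ref. [5], and squaring a chiral Hamiltonian is standard.

The classification of Pauli Lie algebras [10] gives a related dichotomy for the terms taken as separate generators. It does not decide whether their sum is solvable. Galois groups of short Heisenberg chains were studied in Refs. [11].

Our contributions are Theorem 1 and the matching lower bounds of Theorems 2 and 3. The latter use a theorem of Gallai [12] and one of Burness and Guralnick [13], which extends Ref. [14] and relies on the classification of finite simple groups.

## References

[1] L. G. Gunderman, A. Jena and L. Dellantonio, arXiv:2308.01986.

[2] S. Bravyi, J. M. Gambetta, A. Mezzacapo and K. Temme, arXiv:1701.08213.

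[3] L. G. Gunderman, arXiv:2206.13040.

[4] C. Nation *et al.*, arXiv:2605.18966 and arXiv:2605.30428.

[5] A. Chapman and S. T. Flammia, arXiv:2003.05465.

[6] P. Fendley, J. Phys. A **52**, 335002 (2019).

[7] S. J. Elman, A. Chapman and S. T. Flammia, arXiv:2012.07857; A. Chapman, S. J. Elman and R. L. Mann, arXiv:2305.15625.

[8] J. Ruh and S. J. Elman, arXiv:2509.09092.

[9] J. Ruh, S. J. Elman and A. Chapman, arXiv:2610.03557.

[10] G. Aguilar, S. Cichy, J. Eisert and L. Bittel, *Full classification of Pauli Lie algebras* (2024); H. Cuypers, arXiv:2603.08373.

[11] J. Milewski *et al.*, arXiv:1406.5330; O. R. Bellwood and W. J. Munro, arXiv:2605.05589.

[12] T. Gallai, Acta Math. Acad. Sci. Hungar. **18**, 25 (1967).

[13] T. C. Burness and R. M. Guralnick, arXiv:2112.03967, Corollary 2.

[14] M. W. Liebeck and J. Saxl, Proc. London Math. Soc. **63**, 266 (1991).

[15] N. D. Roussopoulos, Inf. Process. Lett. **2**, 108 (1973).

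[16] A. Kitaev, Ann. Phys. **321**, 2 (2006).

## Appendix A: Proof of optimality

Fix a sector and write $H=\mathcal H_z$. Let $V=\mathbb F_2^{2q}$ carry the symplectic form $\langle\cdot,\cdot\rangle$. Let $W_u$ be a Hermitian Pauli operator with label $u\in V$, and let $v_i$ be the label of $S_i$.

The Gram matrix $M$ has rank $2q$. So the $v_i$ span $V$, and their linear relations are exactly $\ker M$. Any two sectors with the same $M$ are therefore related by a Clifford unitary and sign changes of the couplings. Hence $\kappa$, $\mu$, $\epsilon$ and the Galois groups below depend only on $G$.

### 1. Proof of Theorem 1

Let $K=\mathbb C(w)$, and let $f_1,\dots,f_r$ be the distinct monic irreducible factors of $\det(E-H)$ in $K[E]$. The primary decomposition gives nonzero idempotents $\Pi_1,\dots,\Pi_r$ with $\Pi_a\Pi_b=0$ for $a\ne b$. Each is a polynomial in $H$ over $K$. At a generic real point, $\Pi_a$ is a normal idempotent, hence an orthogonal projector. Its entries are therefore bounded rational functions of real $w$.

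*Sign changes.* For $u\in V$, let $\sigma_u$ be the automorphism $w_i\mapsto(-1)^{\langle u,v_i\rangle}w_i$ of $K$. Since $\sigma_u(H)=W_uHW_u$, it permutes the factors, say $\sigma_uf_a=f_{u\cdot a}$. Moreover,
$$
\sigma_u(\Pi_a)=W_u\Pi_{u\cdot a}W_u. \tag{A1}
$$
Let $T\subseteq V$ be the stabilizer of $f_1$. As $V$ is abelian, $T$ stabilizes every factor in the orbit of $f_1$. This orbit has $|V/T|=|T^\perp|$ elements.

*Limits.* A bounded rational function has no pole along $w_j=0$, and its restriction to that hyperplane is again bounded. Fix $i$ and set the variables to zero one at a time, with $w_i$ last. This defines a ring homomorphism from bounded rational functions to $\mathbb C$ that is invariant under every $\sigma_u$. Let $\bar\Pi_a$ be the image of $\Pi_a$.

The $\bar\Pi_a$ are mutually annihilating idempotents. They are nonzero because traces are preserved. Before the last step, $[\Pi_a,H]=0$ has become commutation with $w_iS_i$. So each $\bar\Pi_a$ commutes with $S_i$.

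*Counting.* For $a$ in the orbit of $f_1$, Eq. (A1) shows that $\bar\Pi_a$ commutes with $W_u$ for all $u\in T$. It therefore lies in $\operatorname{span}\{W_v:v\in T^\perp\}$. This space has dimension $|T^\perp|$ and contains that many linearly independent $\bar\Pi_a$, so they span it. Hence $S_i$ commutes with $W_v$ for every $v\in T^\perp$.

The subspace $T$ does not depend on $i$, and the $v_i$ span $V$. Thus $T^\perp=0$. Then $\bar\Pi_1$ is a nonzero idempotent multiple of $I$, so $\bar\Pi_1=I$ and $r=1$.

We conclude that $\det(E-H)$ is a power of one irreducible $f$, whose degree divides $2^q$. By Gauss's lemma, $f$ is an irreducible element of $\mathbb C[E,w]$. Statement (i) follows, since the discriminant of $f$ is a nonzero polynomial.

For (ii), $f(H)=0$ because $H$ is diagonalizable at real $w$. So $K^{2^q}$ is a vector space over the field $K[E]/(f)$, and its $H$-invariant subspaces are the subspaces over that field. ∎

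### 2. Correctness of the algorithm

Let $Y$ be a proper module and $a\in Y$. Put $V_0=\operatorname{span}\{v_i+v_a:i\in Y\}$. The labels of outside terms are orthogonal to $V_0$. An element of $V_0\cap V_0^\perp$ that is also orthogonal to $v_a$ is thus orthogonal to $V$, and vanishes. So $\dim(V_0\cap V_0^\perp)\le1$.

*Dimension zero.* Here $V=V_0\oplus V_0^\perp$, and all $v_i$ with $i\in Y$ have the same component in $V_0^\perp$. After a Clifford transformation,
$$
H=H_Y\otimes S+I\otimes H_{\rm out}\;\cong\;\bigoplus_{\lambda\in\operatorname{spec}H_Y}(\lambda S+H_{\rm out}),
$$
where $S$ is a Pauli operator.

*Dimension one.* Let $\rho$ span the intersection. It anticommutes with the terms in $Y$ and commutes with all others. Therefore $V_1=V_0+\mathbb F_2v_a$ is nondegenerate, and an outside label $v_j$ has component $M_{aj}\rho$ in $V_1$. Choosing $W_\rho=Z_1$ gives
$$
H=H_Y\otimes I+\sum_{j\notin Y}w_jZ_1^{M_{aj}}\otimes Q_j ,
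$$
with Pauli operators $Q_j$. Since $H_Y$ anticommutes with $Z_1$, a singular value decomposition that commutes with $Z_1$ brings it to $\bigoplus_\lambda\lambda X_1$. The numbers $\pm\lambda$ are the eigenvalues of $H_Y$.

In both cases $H_Y$ has graph $G[Y]$. Each resulting block has the graph obtained by deleting $Y\setminus\{a\}$, and is tapered again. The quantity $N-1$ is additive over these two graphs, so there are fewer than $N$ pieces.

For chiral removal, $\mathbf 1\in\operatorname{im}M$ holds exactly when some $W_u$ anticommutes with every $S_i$. The spectrum then consists of both square roots of the eigenvalues of $H^2$ on the space $W_u=1$.

For fermionic removal, $H$ is, up to signs of couplings, a sector of $\sum w_{xy}\,i\gamma_x\gamma_y$. Its levels are sums $\sum\pm\omega_k$, with a parity constraint fixed by the Pfaffian when $\nu$ is even [5]. The $\omega_k$ come from the $\nu\times\nu$ hopping matrix. In the bipartite case they are the singular values of its off-diagonal block.

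Pieces with at most two vertices are solved by a square root, and matrices of size at most four by radicals. Induced subgraphs have no larger rank, so $k_*\le q$.

The smallest module containing a given pair is found by repeatedly adding vertices that distinguish two members. Ranks and line-graph roots [15] are also computable in polynomial time. This proves Theorem 2 except for its lower bound.

### 3. Galois groups and schemes

Let $\Omega$ be the set of roots of $f$, and $\Gamma$ its Galois group over $K$. A *section* of a group is a quotient of a subgroup.

**Lemma 4.** *If $\mathrm{Alt}(m)$ with $m\ge5$ is a section of $\Gamma$, then any $k$-qubit scheme that returns an eigenvalue of $H$ on a set of positive measure has $2^k\ge m$.*

*Proof.* The set contains a point whose coordinates are algebraically independent over the countable field generated by the constants. The run at that point places a root of $f$ in a tower over $K$. Each step adjoins a radical, or the roots of a polynomial of degree at most $2^k$.

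Adjoin all conjugates of each step in turn. We obtain a Galois extension of $K$ whose group has a subnormal series with factors that are cyclic or subgroups of $\mathrm{Sym}(2^k)$. Since $f$ is irreducible by Theorem 1, this extension contains all of $\Omega$. So the simple group $\mathrm{Alt}(m)$ is a section of one factor. Hence $m!/2\le(2^k)!$, which gives $m\le2^k$. ∎

For a set $J$ of terms, let $H_J=\sum_{i\in J}w_iS_i$. A *specialization to $J$* is a $\mathbb C$-algebra homomorphism $\varphi$ from $\mathbb C[w][\Omega]$ to an algebraic closure of $\mathbb C(w_J)$. It must fix $w_i$ for $i\in J$ and send the other couplings to zero. Specializations exist because the roots are integral over $\mathbb C[w]$. They map $\Omega$ onto the set of eigenvalues of $H_J$.

**Lemma 5.** *Two specializations to $J$ differ by an element of $\Gamma$. Every Galois automorphism $\tau$ of the eigenvalues of $H_J$ satisfies $\tau\varphi=\varphi\gamma$ for some $\gamma\in\Gamma$. The Galois group of any induced subgraph is a section of $\Gamma$.*

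*Proof.* With indeterminates $y$ and $t_\lambda$, the product $\prod_{\gamma\in\Gamma}\big(y-\sum_{\lambda\in\Omega}t_\lambda\gamma(\lambda)\big)$ has coefficients in $\mathbb C[w]$. It therefore has the same image under two specializations $\varphi,\varphi'$. Comparing linear factors gives $\varphi'=\varphi\gamma$ for some $\gamma$.

Now take $\varphi'=\tau\varphi$. The elements $\gamma$ arising in this way form a subgroup that maps onto the Galois group of $H_J$. That group maps onto the Galois group of each of its sectors. ∎

### 4. Gates

Let $D$ be complete. The eigenvalues of $H_D$ are the distinct forms $\sum_{i\in D}(-1)^{a_i}w_i$. Here $a$ ranges over an affine subspace $A\subseteq\mathbb F_2^D$ of dimension $q$. A specialization to $D$ identifies $\Omega$ with $A$.

The operator $S_j$ sends the pattern $a$ to $a+s_j$. Since the $S_j$ act irreducibly, the $s_j$ span the direction space $A_0$ of $A$. If $G$ has no twins or isolated vertices, as when it is prime, the coordinates $a_i$ are distinct nonzero functionals on $A_0$.

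**Lemma 6.** *For $s_j\ne0$ and $b\in A$, the group $\Gamma$ contains the gate*
$$
g_{j,b}(a)=\begin{cases}a+s_j&\text{if }a_i+a_{i'}=b_i+b_{i'}\text{ for all }i,i'\in D_j,\\ a&\text{otherwise.}\end{cases}
$$
*In particular, $\Gamma$ contains all translations of $A$.*

*Proof.* The operator $H_{D\cup\{j\}}$ splits into blocks on the pairs $\{a,a+s_j\}$. Their eigenvalues are
$$
\sum_{i\in D\setminus D_j}(-1)^{a_i}w_i\;\pm\;\sqrt{e(a)^2+w_j^2},\qquad e(a)=\sum_{i\in D_j}(-1)^{a_i}w_i .
$$
The radicands factor as $(w_j+ie)(w_j-ie)$, so distinct ones are squarefree and coprime. Hence some automorphism negates the square root with $e=\pm e(b)$ and fixes the others.

Setting $w_j=0$ maps these eigenvalues bijectively onto those of $H_D$, and turns this automorphism into $g_{j,b}$. By Lemma 5, we may take the composite specialization to be the chosen one, and $g_{j,b}\in\Gamma$. The product of the distinct gates for $j$ is the translation by $s_j$. ∎

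**Corollary 7.** *Suppose the coordinates $a_i$ are distinct functionals on $A_0$, and the sets $D_j$ of size two form a connected graph on $D$. Then $\mathrm{Sym}(|D|)\le\Gamma$.*

*Proof.* For $D_j=\{i,i'\}$, choose $b$ with $b_i\ne b_{i'}$. The gate swaps these two coordinates. Such swaps generate all coordinate permutations, and these act faithfully on $A$. ∎

### 5. Frozen sets

In this subsection $G$ is prime. Let $\mathcal B$ be a $\Gamma$-invariant family of subsets of $\Omega$. Specialization to a commuting set $U$ sends each root to a form $\sum_{i\in U}\pm w_i$. Call $U$ *frozen* if, for some member of $\mathcal B$, the product of these signs is the same for all its roots. By Lemma 5, this does not depend on the specialization.

If $U\subseteq D$, the product of signs is constant on a coset of a subspace $B\subseteq A_0$ exactly when $\sum_{i\in U}a_i$ vanishes on $B$. Any partition of $A$ invariant under translations consists of the cosets of such a subspace.

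**Lemma 8.** *If $U$ is frozen and $j$ anticommutes with exactly one $i\in U$, then $U-i+j$ is frozen. If one commuting pair is frozen, then all commuting pairs are.*

*Proof.* The eigenvalues of $H_{U+j}$ have the form $\pm\sqrt{w_i^2+w_j^2}+\sum_{k\in U-i}\pm w_k$. We can specialize further by sending $w_j$ to zero and the square root to $w_i$, or $w_i$ to zero and the square root to $w_j$. Both maps preserve all signs, which proves the first claim.

Gallai's theorem [12] states that any two edges of a prime graph are linked by a sequence of moves $\{i,k\}\to\{j,k\}$ between edges, with $i$ and $j$ non-adjacent. The complement of $G$ is prime, and its moves are instances of the first claim. ∎

**Lemma 9.** *Suppose $g_{j,b}$ preserves the partition into cosets of $B$, and $s_j\notin B$. Then $a_i+a_{i'}$ vanishes on $B$ for all $i,i'\in D_j$.*

*Proof.* Otherwise, some $t\in B$ has $t_i\ne t_{i'}$. The gate sends $b$ to $b+s_j$ and fixes $b+t$. Hence $s_j+t\in B$, a contradiction. ∎

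Call a partition *nontrivial* if $0\ne B\ne A_0$. A *claw centre* below is a vertex of degree at least three in a bipartite graph. Note that each side of a bipartite graph is complete, since its rows in $M$ have rank $q$.

**Lemma 10.** *Suppose that condition (b) holds, or that $G$ is bipartite with a claw centre. Then every nontrivial $\Gamma$-invariant partition has a frozen pair.*

*Proof.* Under (b), some $s_j$ with $|D_j|\ge2$ lies outside $B$, and Lemma 9 applies.

Now let $G$ have sides $L$ and $R$, and suppose no pair is frozen. Then the following rule holds.

> (∗) If $D$ is complete, $U\subseteq D$ is frozen, and $j$ has an odd number of neighbours in $U$, then $j$ has exactly one neighbour in $D$.

Indeed, $\sum_{i\in U}a_i$ vanishes on $B$ but not on $s_j$. So $s_j\notin B$, and two neighbours would form a frozen pair by Lemma 9.

In the situation of (∗), we may *slide* $j$ in for its neighbour $i$. The set $U-i+j$ is frozen by Lemma 8. The set $D-i+j$ is complete, because $v_j$ lies outside the span of the labels of $D$.

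Start with $D=L$. Since $B\ne A_0$, there is a frozen $U^0\subseteq L$ whose functional is nonzero on $A_0$. So some $y_1\in R$ has an odd number of neighbours in $U^0$. By (∗), $y_1$ is a leaf, with a neighbour $x_1\in U^0$. Also by (∗), every non-leaf of $R$ has an even number of neighbours in $U^0$.

Follow the path $y_1,x_1,y_2,x_2,\dots$ to the first vertex of degree at least three. Suppose we have slid in $y_1,\dots,y_k$ for $x_1,\dots,x_k$, obtaining $D^k$ and $U^k$. A non-leaf neighbour $y\ne y_k$ of $x_k$ is adjacent to none of $x_1,\dots,x_{k-1}$. It therefore has an odd number of neighbours in $U^k$. By (∗), it has degree two and can be slid in.

Thus the first vertex of degree at least three is some $x_k$. Its only neighbour in $D^k$ is $y_k\in U^k$. Let $y,y'$ be two more of its neighbours.

- If one of them is a leaf, add it to $D^k$. Then $x_k$ has one neighbour in $U^k$ and two in a complete set, contradicting (∗).
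- Otherwise both have degree two. Their other neighbours differ, because $G$ has no twins. After sliding both in, $x_k$ has three neighbours in a frozen set, again contradicting (∗). ∎

### 6. The Galois group and Theorem 3

If $\epsilon=1$, then $\mathbf 1\in A_0$, and negation of the roots is the map $a\mapsto a+\mathbf 1$. Put $\bar A=A/\{0,\mathbf 1\}$ in that case, and $\bar A=A$ otherwise.

**Proposition 11.** *Let $G$ be prime and $D$ complete. Suppose some $j$ has $|D_j|\ge3$, with $D_j\ne D$ if $\epsilon=1$. Suppose also that (b) holds or $G$ is bipartite. Then $q-\epsilon\ge3$, and the group induced by $\Gamma$ on $\bar A$ contains $\mathrm{Alt}(2^{q-\epsilon})$.*

*Proof. Step 1: primitivity.* Consider a nontrivial invariant partition of $A$. By Lemmas 10 and 8, all commuting pairs are frozen. All coordinates therefore agree on $B$, so $B=\{0,\mathbf 1\}$.

No single term is frozen. Otherwise Lemma 8 and connectivity would freeze a member of $D$, whereas no coordinate vanishes on $\mathbf 1$. So each block $\{\lambda,\lambda'\}$ specializes to $\{w_i,-w_i\}$ on every coordinate axis.

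Consider $Q=\sum_{\rm blocks}(\lambda+\lambda')^2$. It is invariant and integral, hence a polynomial in $w$. At real points, $0\le Q\le C|w|^2$ for a constant $C$. Thus $Q$ is a positive semidefinite quadratic form. It vanishes on every axis, so $Q=0$, and therefore $\epsilon=1$.

The only possible nontrivial invariant partition is thus the one by $\{0,\mathbf 1\}$, and only when $\epsilon=1$. Hence $\Gamma$ is primitive on $\bar A$.

*Step 2: a gate of small support.* Three distinct coordinates have two independent differences. So $g=g_{j,b}$ is a nontrivial involution of $\bar A$ that fixes at least $3/4$ of the points.

We use the following result [13]. If a finite primitive group has an element of prime order $p$ that fixes more than a fraction $1/\sqrt{p+1}$ of the points, then it lies between $\mathrm{Alt}(m)^r$ and $\mathrm{Sym}(m)\wr\mathrm{Sym}(r)$. Here the wreath product acts on $r$-tuples of $l$-subsets of $\{1,\dots,m\}$.

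This applies since $3/4>1/\sqrt3$. The number $\binom ml$ is a power of two, and a prime power dividing $\binom ml$ is at most $m$. So the action is on $\{1,\dots,m\}^r$, with $m=2^e$ and $re=q-\epsilon$.

An element outside the base group $\mathrm{Sym}(m)^r$ fixes at most a fraction $1/m$ of the points. So $g$ is in the base group. A nontrivial element of the base group moves at least a fraction $2/m$, so $e\ge3$.

*Step 3: $r=1$.* Every translation $\tau$ also lies in the base group. Indeed, $\tau$ commutes with a transitive group of isometries of the Hamming metric, so the distance from $x$ to $\tau x$ is constant. If the involution $\tau$ exchanged two factors, they would contribute $0$ for some $x$ and $2$ for others, independently of the remaining factors.

The fibres of the $t$-th factor are therefore the cosets of a subspace $B_t\subseteq A_0$. The annihilators $B_t^\perp$ have dimension $e$, and their sum is direct. Let $\mathcal B$ be the $\Gamma$-invariant family of all these fibres.

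Since $g$ is nontrivial on $\bar A$, we have $s_j\notin B_t$ for some $t$. Lemma 9 gives a frozen pair, so all commuting pairs are frozen by Lemma 8. Each difference $a_i+a_{i'}$ thus lies in one of the $B_t^\perp$.

The three differences formed from three coordinates are nonzero and sum to zero. They must lie in the same summand. Consequently all differences lie in a single $B_t^\perp$. They span a space of dimension at least $q-1$, so $e\ge q-1$. Together with $re\le q$ and $e\ge3$, this forces $r=1$. ∎

Proposition 11 and Lemma 4 give $\mu\ge q-\epsilon$ in Theorem 3. If $\epsilon=1$, the characteristic polynomial is a polynomial of degree $2^{q-1}$ in $E^2$. Its companion matrix gives $\mu\le q-1$. This proves Theorem 3. ∎

### 7. The lower bound in Theorem 2

By Lemmas 4 and 5, it suffices to treat a prime bipartite graph, with sides $L,R$ and cost at least three.

Here $\epsilon=\delta$. We have seen that $\delta=1$ implies $\epsilon=1$. Conversely, if $\epsilon=1$, then $\mathbf 1\in A_0$ both for $D=L$ and for $D=R$. These two statements say that $\mathbf 1\in\operatorname{im}M$.

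*No claw centre.* The graph is a path or an even cycle. Take $D$ to be a largest side. Its size equals the number $m$ in the fermionic removal, and $m\ge5$. Corollary 7 and Lemma 4 give $\mu\ge\lceil\log_2m\rceil$.

*A claw centre exists.* The graph is not a line graph, so its cost is $q-\epsilon$. Suppose that $\epsilon=0$, or that some claw centre is not adjacent to the whole opposite side. Then Proposition 11 applies with $D$ equal to that side.

In the remaining case, $\epsilon=1$ and $q\ge4$, and each claw centre is adjacent to the whole opposite side. Say $c\in R$ is one. Let $c'\in L$ be the vertex adjacent to all of $R$, if there is one. Since there are no twins, all other vertices have degree at most two.

Each vertex of $L-c'$ then has at most one neighbour besides $c$. Each vertex of $R-c$ has at most one neighbour in $L-c'$, since two would be twins. So deleting $c$ and $c'$ leaves a matching with $k$ edges, together with $\alpha\le1$ isolated vertices in $L$ and $\beta\le1$ in $R$. Let $\eta\in\{0,1\}$ indicate whether $c'$ exists. Then $\beta\le\eta$, and
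$$
q\le\min(|L|,|R|)=\min(k+\alpha+\eta,\;k+1+\beta).
$$

Form $D$ from the isolated vertices and one end of each matching edge, with exactly three members in $L$. This is possible because $k+\alpha\ge q-1\ge3$. The rows of $D$ in $M$ are independent: each matched vertex has its partner as a private neighbour, and the isolated vertices are adjacent only to $c$ and to $c'$, respectively.

If $|D|=q$, then $D$ is complete and $c$ is adjacent to three of its members but not all. Proposition 11 applies.

Otherwise, the displayed bound forces $\alpha=\beta=0$, $\eta=1$ and $q=k+1$. The rows of $L-c'$ span the even-weight vectors on $R$. The all-ones row of $c'$ is independent of them, so $k$ is even.

The graph $G-c'$ is connected, bipartite and twin-free. Such a graph is prime, because a proper module would lie in one side and consist of twins. It has half-rank $k$. Its $k+1$ rows indexed by $R$ sum to zero, and $k+1$ is odd, so it has $\delta=0$. Proposition 11 applied to $G-c'$, together with Lemma 5, shows that $\mathrm{Alt}(2^{q-1})$ is a section of $\Gamma$.

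In every case Lemma 4 gives $\mu\ge q-\epsilon$. ∎

## Appendix B: Physical models

Since $M$ is symmetric, $\delta=1$ exactly when no odd number of its rows sums to zero.

**Ising model.** The terms are $X_u$ on the vertices and $Z_uZ_v$ on the edges of a connected simple graph. The frustration graph is the vertex–edge incidence graph. It is connected, bipartite and twin-free, with $q=n-1$. We have $\delta=1$ exactly when $n$ is even and there are no odd cycles. Theorem 2 gives the table entry.

**$\mathbb Z_2$ gauge theory.** The terms are $Z$ on each edge and $XXXX$ on each plaquette. The frustration graph is that of the Ising model on the dual $\ell\times\ell$ torus. So $q=\ell^2-1$, and $\delta=1$ exactly when $\ell$ is even.

**Hubbard model.** Use the Jordan–Wigner encoding along a snake, for which $q=n-2$ [1]. Keep the terms $Z_{u\sigma}$ and $Z_{u\uparrow}Z_{u\downarrow}$, and the terms $X_{u\sigma}X_{u+1,\sigma}$ along the snake. They induce a connected, twin-free bipartite graph with a claw centre and half-rank $n-2$. The three diagonal terms on a site give an odd relation, so $\delta=0$. Proposition 11 and Lemmas 4 and 5 give $\mu=n-2$.

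**Kitaev model without field.** The frustration graph is the line graph of the honeycomb torus, whose sides have $n/2$ vertices each. This gives the upper bound.

Take $D$ to be the $z$ bonds. Every other bond meets two of them, and these pairs connect $D$. So the $s_j$ span a space of dimension $n/2-1$. The terms are bilinears in $n$ Majorana operators, so $q\le n/2-1$. Hence $q=n/2-1$ and $D$ is complete. Corollary 7 gives the lower bound.

**Kitaev model with field.** Add a term $Z_u$ on each site. Let the $x$ and $y$ bonds form $t\ge2$ zigzag chains of length at least four, with the $z$ bonds joining different chains. The charges are the products of $Z$ along chains, so $q=n-t$.

The terms $Z_u$ and $Z_uZ_v$ form a complete set $D$, and every other term has $|D_j|=4$. Conditions (a) and (b) hold. The odd relation among $Z_u$, $Z_v$ and $Z_uZ_v$ excludes $\mathbf 1\in A_0$, so $\epsilon=0$.

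It remains to check that $G$ is prime. The edges between $D$ and its complement form a connected twin-free graph. A module $Y$ with at least two vertices therefore contains some $i\in D$ and some $j\notin D$.

A vertex of $D\setminus Y$ is not adjacent to $i$, so it is adjacent to no vertex of $Y$. In particular, $D_j\subseteq Y$. A vertex $j'\notin D\cup Y$ adjacent to $Y$ would have $D_{j'}\supseteq D_j$. Both sets have size four, so they would be equal, which is excluded. By connectivity, $Y$ is the whole graph. Theorem 3 gives $\mu=n-t$.

**Nested gauge model.** Let $T_1,\dots,T_{3\ell^2}$ be the terms of the gauge theory. Set $\mathcal H=\sum_aT_a\otimes\mathcal H^{(a)}$, where each $\mathcal H^{(a)}$ is a copy of that theory on its own register. Each summand is a module, and every piece is a copy of the gauge-theory graph. Theorem 2 gives $\mu=\ell^2-1-\delta$, with $\delta$ that of the gauge theory.

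Products of two terms from one module act only on that module's register. Their commutation matrix has rank at least $2(\ell^2-1)-2$. Hence $q\ge3\ell^2(\ell^2-2)$.

## Appendix C: Pseudocode

```
cost(G):
  if G has at most two vertices:
    return 0
  if G has a proper module Y:
    pick a in Y
    return max(cost(G[Y]), cost(G without Y-{a}))
  k = rank(M(G))/2
  if the all-ones vector is in the image of M(G):
    k = k - 1
  if G is the line graph of a graph F:
    m = size of the smaller side if F is bipartite, else |F|
    k = min(k, ceil(log2(m)))
  return k
```

The output is $k_*$. The recursion tree gives the order in which the subproblems of App. A.2 are solved.
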